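\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,titlesec}
\usepackage[a4paper,left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\titleformat{\section}[block]{\Large\bfseries}{\thesection.}{3pt}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{3pt}{}[.]

\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\LL{\mathcal{L}}
\def\KK{\mathcal{K}}
\def\Sph{S^{d-1}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{On the non-uniqueness of homogeneous cooling states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the space-homogeneous Boltzmann equation for one species of inelastic particles in dimension $d\geq 2$, with collision rate $|v-v_*|^\gamma$. Its self-similar profile, the homogeneous cooling state, is expected to be unique, and therefore isotropic. We show that this fails for every $\gamma>2$ when the collisions are nearly elastic and nearly head-on: besides a radial cooling state, there is one that concentrates near the vertices of a regular simplex and cools at a different rate. For $2<\gamma<4$ and even $d$, the number of non-congruent cooling states can be arbitrarily large. The exponent $2$ is the threshold for this phenomenon: for $0<\gamma<2$, under a non-degeneracy condition on the angular kernel, all cooling states approach the uniform measure on a sphere in the same limit.
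\end{abstract}

\section{Introduction}

\subsection{Inelastic Boltzmann equation}
In 1983, Haff \cite{haff} predicted that a gas of inelastic grains, left to itself, loses its kinetic energy as a power of time. The kinetic model of such a gas depends on a restitution coefficient $e\in(0,1)$, an exponent $\gamma$ and an angular kernel $b$. Two particles with velocities $v,v_*\in\RR^d$ and relative velocity $u=v-v_*$ collide at rate $|u|^\gamma$, and leave with velocities
\begin{equation}
\label{eq:rule}
v'=v-\frac{1+e}{2}(u\cdot n)n,
\qquad
v_*'=v_*+\frac{1+e}{2}(u\cdot n)n.
\end{equation}
Here $n$ is a random unit vector with probability density $b(|\cos\theta|)$ on $\Sph$, where $\theta$ is the angle between $n$ and $u$. We write $\EE$ for the average over $n$. The velocity distribution solves $\partial_tf_t=Q(f_t,f_t)$, where
\begin{equation}
\label{eq:Q}
\int\phi\,dQ(f,f)=\frac12\iint|u|^\gamma\,
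\EE\big[\phi(v')+\phi(v_*')-\phi(v)-\phi(v_*)\big]f(dv)f(dv_*).
\end{equation}
Mass and momentum are conserved, while energy decreases. Inelastic Maxwell molecules correspond to $\gamma=0$, and inelastic hard spheres to $\gamma=1$ and $b\propto|\cos\theta|$. Both belong to the family of \emph{inelastic soft spheres} of Ernst, Trizac and Barrat \cite{etb}, in which $b\propto|\cos\theta|^\sigma$ and the exponents $\gamma$ and $\sigma$ are free parameters. In all our statements $d\geq2$ and $\gamma>0$, and we set
\[
p=\gamma+2,\qquad M_r(f)=\int|v|^rf(dv).
\]

\subsection{Rescaling and cooling states}
To see the shape of $f_t$ as the gas cools, one rescales all the velocities so as to restore the energy. This adds a linear drift to the equation, and the stationary solutions of the rescaled equation are our object of study. By a \emph{test function} we mean a $C^1$ function whose gradient has polynomial growth.

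\begin{defi}[cooling state]
A (homogeneous) cooling state is a probability measure $G$ on $\RR^d$, with mean $0$, energy $M_2(G)=1$ and finite moments of all orders, such that for some $\lambda>0$
\begin{equation}
\label{eq:HCS}
\lambda\,\nabla\cdot(vG)=Q(G,G)
\end{equation}
holds when integrated against test functions.
\end{defi}

If $Y$ has law $G$, then the law of $(1+\gamma\lambda t)^{-1/\gamma}Y$ solves the Boltzmann equation. Its energy is $(1+\gamma\lambda t)^{-2/\gamma}$, which is Haff's law.

Ernst and Brito \cite{eb02,eb03} conjectured that cooling is universal: there is only one cooling state, and it attracts the rescaled solutions. Since the equation commutes with orthogonal maps, a unique cooling state is necessarily radial. For Maxwell molecules the conjecture was proven by Bobylev, Cercignani and Toscani \cite{bct}; see \cite{bisi} for rates. For hard spheres, Mischler and Mouhot proved existence for every $e$ in \cite{mm06}, and uniqueness and stability for $e$ close to $1$ in \cite{mm09}. In dimension one, existence for all $\gamma>0$ is shown in \cite{abcl}, and uniqueness for small $\gamma$ and sticky collisions in \cite{abclt}. For $\gamma>0$ these uniqueness results are perturbative, and they leave open whether uniqueness holds for general $(\gamma,b,e)$. In this paper we show that it does not.

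\subsection{Main results}
We measure how far the collisions are from being head-on by $w=\EE\sin^2\theta$. We fix $K\geq1$ and assume that the kernel has a single angular scale, in the sense that
\begin{equation}
\label{eq:K}
\EE\sin^4\theta\leq Kw^2.
\end{equation}
Our small parameter is
\[
\varepsilon=(1-e)+\frac{w}{1-e}.
\]
For inelastic soft spheres, $\sin^2\theta$ has a Beta$(\frac{d-1}2,\frac{\sigma+1}2)$ law. Hence $w=\frac{d-1}{d+\sigma}$, condition \eqref{eq:K} holds with $K=3$, and $\varepsilon$ is small when $1/\sigma\ll1-e\ll1$. Smooth and strictly positive kernels, such as $b\propto\exp(\sigma\cos^2\theta)$, are also allowed.

We denote by $W_p$ the Wasserstein distance of order $p$, and by $\mu_X$ the uniform probability measure on $X$, when $X$ is a finite set or a sphere. Our first result is proven in Section \ref{sec:anisotropic}.

\begin{thm}[non-uniqueness]
\label{thm:main}
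Let $d\geq2$, $\gamma>2$, $K\geq1$ and $\eta>0$, and let $X$ be the set of vertices of a regular simplex inscribed in $\Sph$. There exists $\varepsilon_0=\varepsilon_0(d,\gamma,K,\eta)>0$ such that, whenever \eqref{eq:K} holds and $\varepsilon\leq\varepsilon_0$, there are:
\begin{enumerate}
\item[(i)] a radial cooling state $G_\circ$ with $W_p(G_\circ,\mu_{\Sph})\leq\eta$;
\item[(ii)] a cooling state $G_X$, invariant under the symmetries of $X$, with $W_p(G_X,\mu_X)\leq\eta$.
\end{enumerate}
Both have densities. For small $\eta$, the state $G_X$ is not radial, so the cooling state is not unique, even up to orthogonal maps.
\end{thm}

Both states are stationary for the rescaled equation, so no profile attracts all solutions either. They also have different values of $\lambda$ (Remark \ref{rmk:haff}). Thus even the constant in Haff's law depends on the initial condition. In part of the range of exponents there are many more states.

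\begin{thm}[multiplicity]
\label{thm:many}
Let $2<\gamma<4$. Part (ii) of Theorem \ref{thm:main} also holds, with $\varepsilon_0$ depending on $X$, when:
\begin{enumerate}
\item[(a)] $X$ consists of the vectors of an orthonormal basis and their opposites;
\item[(b)] $d$ is even, $k\geq4$ is even, and $X\subset\Sph$ is the union of $d/2$ regular $k$-gons lying in mutually orthogonal planes through the origin.
\end{enumerate}
In particular, in even dimension the number of pairwise non-congruent cooling states tends to infinity as $\varepsilon\to0$ under \eqref{eq:K}.
\end{thm}

The next result, proven in Section \ref{sec:below}, shows that no such states exist below the exponent $2$.

\begin{thm}[asymptotic isotropy]
\label{thm:below}
Let $d\geq2$, $0<\gamma<2$, $K\geq1$ and $\eta>0$. There exists $\varepsilon_0>0$ such that, if \eqref{eq:K} holds, $w\geq(1-e)^2/K$ and $\varepsilon\leq\varepsilon_0$, then cooling states exist, and every one of them satisfies $W_p(G,\mu_{\Sph})\leq\eta$.
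\end{thm}

We emphasize that our counterexamples require both $\gamma>2$ and a concentrated angular kernel. They do not decide the conjecture for hard spheres.

The closest earlier work concerns the formal limit of the Boltzmann equation as $\varepsilon\to0$. After a change of time, this is the aggregation equation $\partial_tf=\nabla\cdot(f\,\nabla(\frac1p|\cdot|^p*f))$. In dimension one it is the quasi-elastic model of \cite{my,bcp}; see also \cite{bte}. Sun, Uminsky and Bertozzi \cite{sub} found that its self-similar spherical shell is linearly stable for $2<p<4$, and that for $p>4$ it breaks into clusters forming a simplex. Davies, Lim and McCann \cite{dlm1,dlm2} proved that the minimizers of the associated energy undergo the same transition. The simplex and the value of the threshold thus come from these works.

What has to be decided is which stationary states of the limit are limits of exact cooling states. For every $\gamma>0$, each set $X$ above gives a self-similar solution of the aggregation equation, and Theorem \ref{thm:below} shows that for $\gamma<2$ none of them survives. The difference is that in the Boltzmann equation particles can leave their cluster, so one needs to know where they go over arbitrarily long times.

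\subsection{Plan of the paper}
After exchanging the labels of the two particles, a nearly elastic head-on collision becomes a small jump. A tagged particle in a given background then follows a gradient flow with weak noise. In Section \ref{sec:tagged} we show that its stationary laws concentrate on the critical points of the potential that have no unstable direction. In Section \ref{sec:anisotropic} we choose the rate of rescaling, as a function of the background, so that the points of $X$ are exactly critical. We check that all other critical points are unstable, and conclude with a fixed point theorem. Section \ref{sec:below} treats $\gamma<2$. The Conclusion lists some questions that we leave open, and the Appendix contains the proofs of two auxiliary lemmas.

\section{Analysis of a tagged particle}
\label{sec:tagged}

\subsection{Small jumps}
Exchanging $v$ and $v_*$ exchanges $v'$ and $v_*'$. Therefore \eqref{eq:Q} can be written as
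\[
\int\phi\,dQ(f,f)=\iint|u|^\gamma\,\EE[\phi(v-\xi)-\phi(v)]f(dv)f(dv_*),
\qquad
\xi:=v-v_*'=u-(1-a)(u\cdot n)n,
\]
where $a=(1-e)/2$. We have $|\xi|=\tau|u|$, with $\tau^2=a^2+(1-a^2)\sin^2\theta\leq1$. By symmetry around $u$, we also have $\EE\xi=\alpha u$, with $\alpha=a+(1-a)w$. Define
\[
\delta=\frac{\EE\tau^2}{\alpha}\in(0,1),
\qquad
\omega=\frac{\xi}{\sqrt{\alpha\delta}},
\qquad
\kappa=\frac{(1-a)^2\,\EE[\sin^2\theta\cos^2\theta]}{\EE\tau^2}\in[0,1].
\]
Then $\alpha\leq\varepsilon$ and $\delta\leq2\varepsilon$. The component of $\xi$ orthogonal to $u$ has length $(1-a)|u||\sin\theta\cos\theta|$, and \eqref{eq:K} gives $\EE\tau^4\leq K(\EE\tau^2)^2$. Hence
\begin{equation}
\label{eq:omega}
\EE[\omega\otimes\omega]=\Sigma_\kappa(u):=(1-\kappa)\,u\otimes u+\frac{\kappa}{d-1}\big(|u|^2I-u\otimes u\big),
\qquad
\EE|\omega|^4\leq K|u|^4.
\end{equation}
In particular $\EE|\omega|^2=|u|^2$.

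Let $m$ be a probability measure with finite moments of all orders, which we call the \emph{background}, and let $\zeta\in\RR$. From now on $u=x-y$. Consider the generator
\[
\LL_{m,\zeta}\phi(x)=\zeta\,x\cdot\nabla\phi(x)+\frac1\alpha\int|u|^\gamma\,\EE[\phi(x-\xi)-\phi(x)]\,m(dy).
\]
It describes a jump process of the type introduced by Tanaka \cite{tanaka}, with a frozen background, and with a rescaling drift as in \cite{ct}. A probability measure $f$ is a \emph{stationary law} of $\LL_{m,\zeta}$ if all its moments are finite and $\int\LL_{m,\zeta}\phi\,df=0$ for every test function $\phi$. Equation \eqref{eq:HCS} says that $G$ is a stationary law of $\LL_{G,\zeta}$, with $\lambda=\alpha\zeta$.

We associate with $(m,\zeta)$ the $C^2$ potential
\[
V_{m,\zeta}(x)=\frac1p\int|x-y|^p\,m(dy)-\frac\zeta2|x|^2,
\]
which makes sense as soon as $M_p(m)<\infty$. For $\phi\in C^2$, Taylor's formula gives
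\begin{equation}
\label{eq:taylor}
\LL_{m,\zeta}\phi(x)=-\nabla V_{m,\zeta}(x)\cdot\nabla\phi(x)
+\delta\int|u|^\gamma\,\EE\int_0^1(1-t)\,\nabla^2\phi(x-t\xi)[\omega,\omega]\,dt\,m(dy).
\end{equation}
Taking $\phi=|x|^2$ and symmetrizing, we see that a stationary law $G$ of $\LL_{G,\zeta}$ satisfies
\begin{equation}
\label{eq:energy}
2\zeta M_2(G)=(1-\delta)\iint|u|^p\,G(dx)G(dy).
\end{equation}

We will use two elementary facts about the potential. First, $\nabla V_{m,\zeta}(x)\cdot x\geq c|x|^p-\zeta|x|^2-CM_p(m)$, so its critical points lie in a ball that depends only on upper bounds for $\zeta$ and $M_p(m)$. Second, if $m_j\to m$ in $W_p$ and $\zeta_j\to\zeta$, then $V_{m_j,\zeta_j}\to V_{m,\zeta}$ in $C^2$ on compact sets.

\subsection{Stationary laws}
The following two lemmas are proven in the Appendix. The first rests on a Povzner inequality (see \cite{gpv} for the inelastic setting). We need a version whose constants do not depend on $(b,e)$.

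\begin{lem}[moment bounds]
\label{lem:moments}
Let $\delta\leq1/16$, $|\zeta|\leq B$ and $M_p(m)\leq B$. Then $\LL_{m,\zeta}$ has a stationary law. For each integer $k\geq3$ there is a constant $C_k=C_k(d,\gamma,B)$ such that every stationary law $f$ satisfies
\begin{equation}
\label{eq:moments}
M_{k+\gamma}(f)\leq\tfrac12M_{k+\gamma}(m)+C_k.
\end{equation}
If $f=m$, then also $M_{k+\gamma}(f)\leq C_kM_2(f)$.
\end{lem}

\begin{lem}[absolute continuity]
\label{lem:density}
Every cooling state has a density.
\end{lem}

\subsection{Concentration on stable points}
We call $x$ a \emph{stable point} of $V$ if $\nabla V(x)=0$ and $\nabla^2V(x)\geq0$. That weak noise removes mass from unstable equilibria is a classical principle \cite{fw}. The version below makes no assumption on the structure of the critical set.

\begin{lem}[concentration]
\label{lem:concentration}
Consider a sequence of pairs $(b_j,e_j)$ satisfying \eqref{eq:K}, with $\varepsilon_j\to0$ and $\kappa_j\to\kappa$. Let $f_j$ be a stationary law of the corresponding generator $\LL_{m_j,\zeta_j}$. Assume that $\zeta_j\to\zeta$, that $m_j\to m$ and $f_j\to f$ weakly, and that each moment of $m_j$ and $f_j$ is bounded in $j$. Set
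\[
V=V_{m,\zeta},\qquad D(x)=\int|u|^\gamma\,\Sigma_\kappa(u)\,m(dy).
\]
Then, for $f$-almost every $x$, we have $\nabla V(x)=0$, and every eigenvector $q$ of $\nabla^2V(x)$ with a negative eigenvalue satisfies $q\cdot D(x)q=0$. In particular:
\begin{enumerate}
\item[(i)] if $\kappa>0$, such an eigenvector can exist only if $m$ is supported on the line $x+\RR q$;
\item[(ii)] if $m$ is not supported on an affine hyperplane, then $f$-almost every point is stable.
\end{enumerate}
\end{lem}

\begin{proof}
Write $V_j=V_{m_j,\zeta_j}$ and $H=\nabla^2V$. We have $|\nabla^2V_j(x)|\leq C(1+|x|^\gamma)$ and $|\xi|\leq|u|$. Thus, integrating \eqref{eq:taylor} with $\phi=V_j$ against $f_j$,
\begin{equation}
\label{eq:gradient}
\int|\nabla V_j|^2\,df_j\leq C\delta_j.
\end{equation}
It follows that $\nabla V=0$ on the support of $f$.

We now study the gradient on the scale $\sqrt{\delta_j}$. Since $V_j$ need not be $C^3$, let $\tilde V_j$ be its convolution with a smooth, even, compactly supported mollifier of width $\sqrt{\delta_j}$. The Hessians $\nabla^2V_j$ converge locally uniformly, so they are locally equicontinuous. Therefore, locally uniformly,
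\begin{equation}
\label{eq:mollify}
\nabla\tilde V_j-\nabla V_j=o(\delta_j^{1/2}),\qquad
\nabla^2\tilde V_j\to H,\qquad
\nabla^3\tilde V_j=o(\delta_j^{-1/2}).
\end{equation}
Let $Z_j=\delta_j^{-1/2}\nabla\tilde V_j$. By \eqref{eq:gradient} and \eqref{eq:mollify}, the law of $(x,Z_j(x))$ under $f_j$ converges along a subsequence to a probability measure $f(dx)\pi_x(dz)$, under which $|z|^2$ is integrable.

Fix $\psi,\chi\in C_c^\infty(\RR^d)$ and let $\phi_j=\psi\,\chi(Z_j)$. From \eqref{eq:mollify} we obtain, uniformly on $\RR^d$,
\[
\nabla V_j\cdot\nabla\phi_j=\psi\,HZ_j\cdot\nabla\chi(Z_j)+o(1),
\qquad
\delta_j\nabla^2\phi_j=R_j+o(1),
\quad\text{where }R_j=\psi\,H\,\nabla^2\chi(Z_j)\,H.
\]
The functions $R_j$ are uniformly bounded. Since $Z_j$ has local Lipschitz constant $O(\delta_j^{-1/2})$, they change by $o(1)$ under displacements of length at most $\alpha_j^{1/4}\delta_j^{1/2}$. The jump $\xi$ is longer than this only if $|\omega|>\alpha_j^{-1/4}$, and by \eqref{eq:omega},
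\[
\EE\big[|\omega|^2;\,|\omega|>\alpha_j^{-1/4}\big]\leq K\alpha_j^{1/2}|u|^4.
\]
Hence, when integrating \eqref{eq:taylor} against $f_j$, we may replace $\delta_j\nabla^2\phi_j(x-t\xi)$ by $R_j(x)$ at the cost of an error $o(1)$. In the limit we get
\[
\iint\psi(x)\Big[-H(x)z\cdot\nabla\chi(z)+\tfrac12\operatorname{tr}\big(H(x)D(x)H(x)\nabla^2\chi(z)\big)\Big]\pi_x(dz)f(dx)=0.
\]
By truncation and dominated convergence, this extends to $\chi(z)=z_iz_l$. Since $\psi$ is arbitrary, the matrix $S(x)=\int z\otimes z\,\pi_x(dz)\geq0$ satisfies
\[
HS+SH=HDH\qquad f\text{-almost everywhere}.
\]
If $Hq=hq$ with $h<0$, then $h^2\,q\cdot Dq=2h\,q\cdot Sq\leq0$, so $q\cdot Dq=0$.

For $\kappa>0$, this equality forces $u$ to be parallel to $q$ for $m$-almost every $y$, which is (i). For $\kappa=0$, it forces $u\cdot q=0$. In both cases $m$ is supported on an affine hyperplane, because $d\geq2$. This gives (ii).
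\end{proof}

For radial backgrounds the stable points are easy to find.

\begin{lem}[radial potentials]
\label{lem:radial}
Let $m$ be radial, and suppose that $V=V_{m,\zeta}$ has a critical point of modulus $r_0>0$. Then the critical points of $V$ are the origin and the sphere of radius $r_0$, and the origin is not stable.
\end{lem}

\begin{proof}
We have $\Delta V=(d+\gamma)\nu-d\zeta$, where $\nu=|\cdot|^\gamma*m$. As $\Delta|x|^\gamma=\gamma(\gamma+d-2)|x|^{\gamma-2}>0$, the radial function $\nu$ is strictly subharmonic, hence strictly increasing in $r=|x|$. By the divergence theorem, $d\,V'(r)/r$ is the average of $\Delta V$ over the ball of radius $r$. So $V'(r)/r$ is strictly increasing. It vanishes only at $r_0$, and its limit $V''(0)$ at the origin is negative.
\end{proof}

\section{Anisotropic cooling states}
\label{sec:anisotropic}

\subsection{Traps}
Let $X\subset\Sph$ be a closed set that spans $\RR^d$, and let $\Gamma$ be the group of orthogonal maps preserving $X$. We assume that $\Gamma$ acts transitively on $X$, and that the stabilizer of a point $x_0\in X$ fixes only the vectors of the line $\RR x_0$. This is true for $\Sph$ and for all the sets in Theorems \ref{thm:main} and \ref{thm:many}. Then $\mu_X$ is the only $\Gamma$-invariant probability measure on $X$. Moreover, $\Gamma$ fixes no nonzero vector, so $\Gamma$-invariant measures are centered.

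For a $\Gamma$-invariant background $m$, we choose the rescaling rate
\begin{equation}
\label{eq:zeta}
\zeta(m)=\int|x_0-y|^\gamma\,(x_0-y)\cdot x_0\,m(dy),
\end{equation}
and we write $V_m=V_{m,\zeta(m)}$. The vector $\nabla V_m(x_0)$ is fixed by the stabilizer of $x_0$, and by \eqref{eq:zeta} it is orthogonal to $x_0$. Thus it vanishes: \emph{all points of $X$ are critical for $V_m$, whatever the invariant background $m$}. Because of this, we will not need any estimate on how the stationary law depends on $m$.

\begin{defi}[trap]
The set $X$ is a trap if, for every $\Gamma$-invariant $m$ in some $W_p$-neighborhood of $\mu_X$, all stable points of $V_m$ belong to $X$.
\end{defi}

By Lemma \ref{lem:radial}, the sphere $\Sph$ is a trap for every $\gamma>0$.

\begin{lem}[cooling states from traps]
\label{lem:fixed}
Let $X$ be a trap and $\eta>0$. If \eqref{eq:K} holds and $\varepsilon$ is small enough, depending on $d,\gamma,K,X,\eta$, then there is a $\Gamma$-invariant cooling state $G$ with $W_p(G,\mu_X)\leq\eta$.
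\end{lem}

\begin{proof}
Take $\eta'\in(0,1/2)$ so small that every invariant $m$ with $W_p(m,\mu_X)\leq\eta'$ lies in the neighborhood of the definition and has a positive definite covariance matrix. Let $B$ bound $|\zeta(m)|$ and $M_p(m)$ for such $m$, and let $C_k$ be given by Lemma \ref{lem:moments}. Let $\KK$ be the set of $\Gamma$-invariant probability measures $m$ such that
\[
W_p(m,\mu_X)\leq\eta'
\qquad\text{and}\qquad
M_{k+\gamma}(m)\leq\max\{1,2C_k\}\quad\text{for all integers }k\geq3.
\]
This set contains $\mu_X$, is convex and weakly compact, and does not depend on $(b,e)$. On $\KK$, weak convergence implies convergence in $W_p$.

For $m\in\KK$, let $\mathcal S(m)$ be the set of $\Gamma$-invariant stationary laws of $\LL_{m,\zeta(m)}$. It is convex. It is also nonempty, since the average over $\Gamma$ of a stationary law is stationary.

We claim that, for $\varepsilon$ small, $\mathcal S(m)\subset\KK$ for all $m\in\KK$. The moment bounds follow from \eqref{eq:moments}. So if the claim were false, there would be pairs $(b_j,e_j)$ with $\varepsilon_j\to0$, backgrounds $m_j\in\KK$, and $f_j\in\mathcal S(m_j)$ with $W_p(f_j,\mu_X)>\eta'$. Along a subsequence, $\kappa_j$ converges, $m_j\to m\in\KK$, $\zeta(m_j)\to\zeta(m)$, and $f_j\to f$ in $W_p$. By Lemma \ref{lem:concentration}-(ii), $f$ is carried by the stable points of $V_m$, hence by $X$. Being invariant, $f$ equals $\mu_X$, which is a contradiction.

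Now fix such a pair $(b,e)$. For a test function $\phi$, the function $|u|^\gamma\EE[\phi(x-\xi)-\phi(x)]$ is continuous in $(x,y)$ and has polynomial growth. Thus $(m,f)\mapsto\int\LL_{m,\zeta(m)}\phi\,df$ is continuous on $\KK\times\KK$, and $\mathcal S$ has a closed graph. The Kakutani--Fan--Glicksberg theorem \cite{fan,glicksberg} states that a set-valued map from a nonempty compact convex subset of a Hausdorff locally convex space to itself has a fixed point, provided that its graph is closed and its values are nonempty and convex. We obtain $G\in\KK$ with $G\in\mathcal S(G)$.

By \eqref{eq:energy} we have $\zeta(G)>0$, so $G$ solves \eqref{eq:HCS} with $\lambda=\alpha\zeta(G)>0$. A dilation by $\ell$ preserves \eqref{eq:HCS}, with $\lambda$ replaced by $\ell^\gamma\lambda$. Since $|M_2(G)^{1/2}-1|\leq\eta'$, the dilation that restores the energy $1$ moves $G$ by $O(\eta')$ in $W_p$. Taking $\eta'$ small proves the lemma.
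\end{proof}

For finite sets, it is enough to examine a single potential.

\begin{lem}[finite traps]
\label{lem:finite}
Let $X$ be finite. If all stable points of $V_{\mu_X}$ belong to $X$, and $\nabla^2V_{\mu_X}(x_0)$ is positive definite, then $X$ is a trap.
\end{lem}

\begin{proof}
Otherwise there are invariant measures $m_j\to\mu_X$ in $W_p$, and stable points $y_j\notin X$ of $V_{m_j}$. The $y_j$ are bounded, and a subsequence converges to a stable point $y$ of $V_{\mu_X}$. Thus $y\in X$. For large $j$, the function $V_{m_j}$ is strictly convex on a fixed ball around $y$, and both $y$ and $y_j$ are critical points in this ball. Hence $y_j=y$, a contradiction.
\end{proof}

\subsection{The simplex}
The condition $\gamma>2$ enters through the strict convexity of $s\mapsto s^{\gamma/2}$.

\begin{lem}
\label{lem:simplex}
For $\gamma>2$, the vertices of a regular simplex form a trap.
\end{lem}

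\begin{proof}
The hypotheses of Lemma \ref{lem:finite} are unchanged by a dilation, if $\zeta$ is rescaled so that the vertices remain critical. We may therefore take vertices $x_0,\dots,x_d$ at mutual distance $1$. Then $|x_i|^2=R^2:=\frac{d}{2(d+1)}$, and $x_i\cdot x_l=-R^2/d$ for $i\neq l$. The vertices are critical for $\zeta=1$. With $\beta=\gamma/2>1$ and $s_i=|x-x_i|^2$, the potential satisfies
\begin{equation}
\label{eq:gradsimplex}
(d+1)\nabla V(x)=\sum_{i=0}^ds_i^\beta(x-x_i)-(d+1)x.
\end{equation}

\paragraph{Step 1, the vertices:}
With $q_i=x_0-x_i$, we have $(d+1)\nabla^2V(x_0)=\gamma\sum_{i=1}^dq_i\otimes q_i-I$. The Gram matrix of $q_1,\dots,q_d$ has entries $1$ on the diagonal and $1/2$ elsewhere, so its smallest eigenvalue is $1/2$. Therefore $(d+1)\nabla^2V(x_0)\geq(\beta-1)I$, which is positive definite.

\paragraph{Step 2, reduction to a ray:}
Let $i\neq l$ and $q=x_i-x_l$. Then $2x\cdot q=s_l-s_i$ and $2x_i\cdot q=-2x_l\cdot q=1$, while the other vertices are orthogonal to $q$. From \eqref{eq:gradsimplex},
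\begin{equation}
\label{eq:edge}
2(d+1)\,\partial_qV(x)=g(s_l)-g(s_i),
\qquad\text{where}\quad
g(s)=s^\beta-\Big(d+1-\sum_{k=0}^ds_k^\beta\Big)s.
\end{equation}
Let $x$ be a stable point. The numbers $g(s_i)$ are all equal and $g$ is strictly convex, so the $s_i$ take at most two values. Suppose that they take two values, and that the smaller one is attained twice, say by $s_i=s_l$. Then $g'(s_i)<0$. We differentiate \eqref{eq:edge} in the direction $q$. The dependence of $g$ on $x$ contributes nothing because $s_i=s_l$, and $\partial_q(s_l-s_i)=2$. This gives $(d+1)\partial_q^2V(x)=g'(s_i)<0$, contrary to stability. Hence, after relabeling, $s_0\leq s_1=\dots=s_d$. That is, $x=tx_0$ with $t\geq0$.

\paragraph{Step 3, the ray:}
For $x=tx_0$ we have $s_0=R^2(1-t)^2$ and $s_1=R^2(1+t^2+2t/d)=s_0+t$. Formula \eqref{eq:gradsimplex} becomes
\[
(d+1)\nabla V(tx_0)=\big[(t-1)s_0^\beta+(dt+1)s_1^\beta-(d+1)t\big]x_0.
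\]
For $t>1$ the bracket is positive, since $s_1^\beta\geq s_1\geq t$. For $0\leq t<1$ it equals $t\,h(t)$, where
\[
h(t)=(1-t)\frac{s_1^\beta-s_0^\beta}{s_1-s_0}-(d+1)(1-s_1^\beta),
\]
and the quotient is read as a derivative when $t=0$. In this range, $1-s_1=R^2(1-t)(1+t+2/d)>(1-t)/2$. By convexity, the slope of $s^\beta$ between $s_0$ and $s_1$ is at most its slope between $s_1$ and $1$. Thus
\[
h(t)\leq(1-s_1^\beta)\Big(\frac{1-t}{1-s_1}-(d+1)\Big)<0.
\]
So the only critical points on the ray are $t=0$ and $t=1$, and the origin is not stable because $h(0)<0$. Lemma \ref{lem:finite} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The sphere and the simplex are traps, by Lemmas \ref{lem:radial} and \ref{lem:simplex}. Lemma \ref{lem:fixed} gives $G_\circ$ and $G_X$, and Lemma \ref{lem:density} gives their densities. The radial measures form a $W_p$-closed set that does not contain $\mu_X$, so $G_X$ is not radial when $\eta$ is small.
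\end{proof}

\begin{rmk}
\label{rmk:haff}
For small $\eta$, the state $G_X$ cools more slowly than $G_\circ$. Indeed, by \eqref{eq:energy}, a cooling state has $\lambda=\frac12\alpha(1-\delta)\langle T^{p/2}\rangle$, where $T=|x-y|^2$ and $\langle\cdot\rangle$ is the average under $G\otimes G$. Both $\mu_X$ and $\mu_{\Sph}$ give $\langle T\rangle=2$ and $\langle T^2\rangle=4+4/d$. For $p>4$, H\"older's inequality gives
\[
\langle T^{p/2}\rangle\geq\langle T^2\rangle^{p/2-1}\langle T\rangle^{2-p/2},
\]
with equality exactly when $T$ takes a single nonzero value. This happens for the simplex and not for the sphere, and the strict inequality persists in $W_p$-neighborhoods.
\end{rmk}

\subsection{Polygons}
We now treat the sets of Theorem \ref{thm:many}. The extrema of sums of powers of distances to a regular polygon, which appear in Step 1 below, were studied in \cite{stolarsky,nr}. We give a direct argument, since we also need their non-degeneracy.

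\begin{proof}[Proof of Theorem \ref{thm:many}]
By Lemma \ref{lem:fixed}, it suffices to check the hypotheses of Lemma \ref{lem:finite} for $V=V_{\mu_X}$. In both cases $\RR^d$ is an orthogonal sum of $N$ blocks, and $X$ is the union of one copy of a set $Y=-Y$ in each block. In case (a) the blocks are lines and $Y=\{\pm1\}$. In case (b) they are planes and $Y$ is the set of $k$-th roots of unity. For $x=(z_1,\dots,z_N)$ and $A=1+|x|^2$, we have
\[
V(x)=\frac1N\sum_{i=1}^NF_A(z_i)-\frac\zeta2|x|^2,
\qquad
F_A(z)=\frac1{p|Y|}\sum_{y\in Y}(A-2z\cdot y)^{p/2}.
\]
Since $2<p/2<3$,
\begin{equation}
\label{eq:binomial}
(-1)^l\binom{p/2}{l}<0\qquad\text{for all integers }l\geq3.
\end{equation}
At a critical point, the Hessian can be computed along any curve. In Steps 1 and 2 we use curves on which $|x|$, and hence $A$, is constant.

\paragraph{Step 1, the angles:}
This step is only needed in case (b). Let $z$ have modulus $r>0$ and argument $\vartheta$. Then $kpF_A(z)=\sum_{l=1}^kg(c_l)$, with $g(c)=(A-2rc)^{p/2}$ and $c_l=\cos(\vartheta-2\pi l/k)$. Suppose that $\sin k\vartheta\neq0$. The $c_l$ are then the $k$ distinct roots in $(-1,1)$ of $T_k(c)=\cos k\vartheta$, where $T_k$ is the Chebyshev polynomial, with leading coefficient $2^{k-1}$. Differentiating this relation gives
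\[
\partial_\vartheta\sum_lg(c_l)=-k\sin k\vartheta\sum_l\frac{g'(c_l)}{T_k'(c_l)}
=-k\sin k\vartheta\,\frac{g^{(k)}(c_*)}{2^{k-1}(k-1)!}
\]
for some $c_*\in(-1,1)$, by the mean value theorem for divided differences. By \eqref{eq:binomial} and $p/2<k$, the function $g^{(k)}$ is bounded above on $(-1,1)$ by a negative constant. Thus $\partial_\vartheta F_A/\sin k\vartheta$ is bounded below by a positive constant depending on $r$ and $A$.

It follows that $\partial_\vartheta F_A$ vanishes only where $\cos k\vartheta=\pm1$, and that at those angles $\partial_\vartheta^2F_A$ is nonzero with the sign of $\cos k\vartheta$. So, at a stable point, each $z_i$ is a nonnegative multiple of a point of $Y$. In case (a) this is automatic.

\paragraph{Step 2, the blocks:}
For $y\in Y$ and $0\leq s\leq A^2/4$, let $\Phi_A(s)=F_A(\sqrt s\,y)$. We expand by the binomial series. Odd powers cancel because $Y=-Y$, and by \eqref{eq:binomial} the coefficient of $s^l$ is negative for every $l\geq2$. Hence $\Phi_A''<0$ on $[0,A^2/4)$. Suppose that a stable point had two nonzero blocks $z_1,z_2$. Along the curve on which their squared lengths are $|z_1|^2+t$ and $|z_2|^2-t$, the second derivative of $V$ would be negative. Thus every stable point has the form $tx_0$, with $x_0\in X$ and $t\geq0$.

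\paragraph{Step 3, the ray:}
The function $U(t)=V(tx_0)$ is even and $C^4$. With $s=|tx_0-y|^2$, $z=t-x_0\cdot y$ and $r=p/2$, we have $z^2\leq s$ and, when $s>0$,
\[
\frac{d^4}{dt^4}s^r=4r(r-1)s^{r-4}\big[3s^2+4(r-2)z^2\big(3s+(r-3)z^2\big)\big]>0.
\]
Hence $U'''>0$ on $(0,\infty)$, and $U'$ is strictly convex there. As $U'(0)=U'(1)=0$, there are no other nonnegative zeros, and $U''(0)<0<U''(1)$. So all stable points belong to $X$.

\paragraph{Step 4, the Hessian and conclusion:}
The Hessian at $x_0$ commutes with the stabilizer of $x_0$. It therefore acts as a scalar on each of the following mutually orthogonal subspaces: the line $\RR x_0$, its orthogonal complement in the block of $x_0$ (in case (b)), and each other block. The first scalar is positive by Step 3, and the second by Step 1. For the remaining ones, follow the curve $\sqrt{1-t^2}\,x_0+ty$, with $y\in X$ in another block. The second derivative of $V$ at $t=0$ is $\frac2N[\Phi_2'(0)-\Phi_2'(1)]$, which is positive by Step 2. Thus $X$ is a trap.

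Finally, for different $k$ the orbits of $\mu_X$ under the orthogonal group are disjoint compact sets. Given finitely many values of $k$, the corresponding cooling states are therefore pairwise non-congruent when $\eta$ is small. This proves the last assertion.
\end{proof}

\section{Exponents below the threshold}
\label{sec:below}

For $\gamma<2$ we show that stability, in the sense of Lemma \ref{lem:concentration}, forces rotational symmetry. We use a positivity property that was exploited by Lopes \cite{lopes} in the study of minimizers. For $2<p<4$, scaling shows that
\[
|z|^p=c\int_{\RR^d}\big(\cos(z\cdot k)-1+\tfrac12(z\cdot k)^2\big)|k|^{-d-p}\,dk
\]
for some $c>0$. Consequently, for a compactly supported signed measure $h$ with zero mass and zero first moment,
\begin{equation}
\label{eq:norm}
\|h\|^2:=\iint|x-y|^p\,h(dx)h(dy)=c\int|\hat h(k)|^2|k|^{-d-p}\,dk,
\end{equation}
where $\hat h(k)=\int\exp(-ik\cdot x)h(dx)$. Thus $\|\cdot\|$ is a rotation-invariant norm on such measures.

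\begin{proof}[Proof of Theorem \ref{thm:below}]
Existence follows from Lemma \ref{lem:fixed} with $X=\Sph$. For the second claim, take pairs $(b_j,e_j)$ as in the statement with $\varepsilon_j\to0$, and a cooling state for each. It suffices to find a subsequence that converges to $\mu_{\Sph}$ in $W_p$.

We dilate each state into a stationary law $G_j$ of $\LL_{G_j,1}$, and we set $I_j=\iint|u|^p\,G_j(dx)G_j(dy)$. By \eqref{eq:energy} and Jensen's inequality,
\[
2M_2(G_j)=(1-\delta_j)I_j\geq(1-\delta_j)M_p(G_j)\geq(1-\delta_j)M_2(G_j)^{p/2}.
\]
So $M_2(G_j)$ and $M_p(G_j)$ are bounded. By Lemma \ref{lem:moments}, all moments are bounded, and
\begin{equation}
\label{eq:linear}
M_{p+2}(G_j)\leq CI_j.
\end{equation}
Along a subsequence, $G_j$ converges in $W_p$ to a centered measure $\rho$, and $\kappa_j\to\kappa$. We have $\kappa>0$, by \eqref{eq:K} and the assumption $w\geq(1-e)^2/K$. Write $V_j=V_{G_j,1}$ and $V=V_{\rho,1}$.

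\paragraph{Step 1, no collapse:}
Suppose that $\rho$ is the Dirac mass at $0$. Then $\nabla V(0)=0$ and $\nabla^2V(0)=-I$. So there are $r_0>0$ and points $x_j\to0$ such that, for large $j$, $\nabla V_j(x_j)=0$ and $V_j$ is concave on the ball $B(x_j,r_0)$.

Choose a radial $C^2$ function $\phi$, nondecreasing in $|x|$ and constant outside $B(0,r_0)$, such that $\nabla^2\phi\geq-I$ everywhere and $\nabla^2\phi=2^pI$ on some ball $B(0,3r_1)$. For instance, let its radial derivative be a smoothing of $\min\{2^pr,(r_0/2-r)_+\}$. We apply \eqref{eq:taylor} to $\phi(\cdot-x_j)$. By concavity, the first term is nonnegative. Hence the integral of the second term against $G_j$ is nonpositive, which gives, for large $j$,
\begin{equation}
\label{eq:collapse}
(2^p+1)\iint_{|x|\leq r_1}|u|^\gamma\,\EE\big[|\omega|^2;\,|\xi|\leq r_1\big]\,G_j(dx)G_j(dy)\leq I_j.
\end{equation}
By \eqref{eq:omega}, $\EE[|\omega|^2;|\xi|>r_1]\leq K\alpha_j\delta_jr_1^{-2}|u|^4$. So, by \eqref{eq:linear}, removing the restriction on $\xi$ changes the left side by $o(I_j)$. For every $x$, the triangle inequality gives $\int|x-y|^pG_j(dy)\geq2^{-p}I_j$. Also, $G_j(B(0,r_1))\to1$. Dividing \eqref{eq:collapse} by $I_j>0$ and passing to the limit, we get $(2^p+1)2^{-p}\leq1$, which is false. Thus $\rho$ is not a Dirac mass.

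\paragraph{Step 2, rotational symmetry:}
We apply Lemma \ref{lem:concentration} with $m_j=f_j=G_j$. It shows that $\rho$ is carried by the critical points of $V$, so it has compact support. Let $\Omega$ be an antisymmetric matrix. We claim that
\begin{equation}
\label{eq:tangent}
\nabla^2V(x)[\Omega x,\Omega x]\geq0\qquad\text{for $\rho$-almost every }x.
\end{equation}
Indeed, if $q$ is an eigenvector of $\nabla^2V(x)$ with a negative eigenvalue, then $\rho$ is supported on $x+\RR q$ by part (i) of that lemma. This line contains the mean $0$, so $x\in\RR q$ and $\Omega x$ is orthogonal to $q$. This proves \eqref{eq:tangent}.

Let $\rho_t$ be the image of $\rho$ under the rotation $\exp(t\Omega)$. By \eqref{eq:norm} and Taylor's formula, as $t\to0$,
\[
\|\rho_t-\rho\|^2=2p\int\big[V(x)-V(\exp(t\Omega)x)\big]\rho(dx)
=-pt^2\int\nabla^2V(x)[\Omega x,\Omega x]\,\rho(dx)+o(t^2).
\]
Together with \eqref{eq:tangent}, this gives $\|\rho_t-\rho\|=o(|t|)$. For fixed $t$, rotation invariance of the norm then yields $\|\rho_t-\rho\|\leq N\|\rho_{t/N}-\rho\|\to0$ as $N\to\infty$. Thus $\rho$ is radial.

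\paragraph{Step 3, conclusion:}
Since $\rho$ is radial and is not a Dirac mass, it is not supported on a hyperplane. By Lemma \ref{lem:concentration}-(ii), it is carried by the stable points of $V$. By Lemma \ref{lem:radial}, it is the uniform measure on a sphere of positive radius. Dilating $G_j$ back to energy $1$, we obtain convergence to $\mu_{\Sph}$.
\end{proof}

\section*{Conclusion}

We have shown that a single species of inelastic particles, with a rotation-invariant collision law, can cool self-similarly without being isotropic. This happens in every dimension $d\geq2$ and for every $\gamma>2$, already within the family of inelastic soft spheres. In these cases neither the profile nor the constant in Haff's law is universal. A proof of uniqueness for hard spheres at all values of $e$ must therefore use the value of the exponent or the form of the angular kernel.

Several questions are not answered here. Our threshold $\varepsilon_0$ comes from compactness and is not explicit. In particular, we do not know whether non-uniqueness occurs for the rate $|u\cdot n|^\gamma$, in which $\sigma=\gamma$. For $\gamma<2$ we obtain isotropy only in the limit, and not uniqueness for fixed small $\varepsilon$. The case $\gamma=2$ is not covered, nor is the question of whether the number of cooling states is unbounded in odd dimension. Lastly, we have not studied the stability of $G_X$. Under perturbations that break its symmetry, this should depend on the slow exchange of mass between the clusters.

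\section{Appendix}

\subsection{Proof of Lemma \ref{lem:moments}}
Fix $k\geq3$ and let $r=k+\gamma$. We first show that, for $\delta\leq1/16$,
\begin{equation}
\label{eq:povzner}
\frac{|u|^\gamma}{\alpha}\,\EE\big[|x-\xi|^k-|x|^k\big]
\leq-\frac12|x|^r+\frac18|y|^r+C\big(|x|^{r-1}|y|+|x||y|^{r-1}\big),
\end{equation}
with $C=C(d,\gamma,k)$. By homogeneity we may assume $|x|+|y|=1$, so that $|\xi|\leq|u|\leq1$. Keeping $u$ fixed, let
\[
\Psi(z)=\frac1\alpha\EE\big[|z-\xi|^k-|z|^k\big]
=-k|z|^{k-2}z\cdot u+\delta\,\EE\int_0^1(1-t)(\nabla^2|\cdot|^k)(z-t\xi)[\omega,\omega]\,dt.
\]
As $k\geq3$, the second expression shows that $\Psi$ is bounded and Lipschitz on the unit ball, with constants depending only on $d$ and $k$. We have $\Psi(0)=\alpha^{-1}|u|^k\,\EE\tau^k\leq\delta$. Also $|u-\xi|=(1-a)|\cos\theta||u|$, so
\[
\EE|u-\xi|^k\leq(1-a)(1-w)|u|^k=(1-\alpha)|u|^k,
\]
that is, $\Psi(u)\leq-|u|^k$. The left side of \eqref{eq:povzner} equals $|u|^\gamma\Psi(x)$. It is therefore bounded both by $-|u|^r+C|y|$ and by $1/16+C|x|$. The first bound gives \eqref{eq:povzner} when $|y|$ is small, and the second when $|x|$ is small. In the remaining region, the last bracket of \eqref{eq:povzner} is bounded below, and it suffices to enlarge $C$.

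Next we prove existence. Integrating \eqref{eq:povzner} against $m$ gives $\LL_{m,\zeta}|x|^k\leq C(m,\zeta,k)-\frac14|x|^r$. Consider the Markov process started at $0$ that follows the flow $\dot x=\zeta x$ and jumps according to $\LL_{m,\zeta}$. Its jump rate is locally bounded. By Dynkin's formula and the last inequality, it does not explode, and each moment of the time averages of its law over $[0,T]$ is bounded in $T$. For $\phi\in C_c^1$, the integral of $\LL_{m,\zeta}\phi$ against these averages is $O(1/T)$. Since $\LL_{m,\zeta}\phi$ is continuous with polynomial growth, any weak limit point $f$ as $T\to\infty$ satisfies $\int\LL_{m,\zeta}\phi\,df=0$. This extends to all test functions by truncation.

Now let $f$ be any stationary law. Since $u\cdot x=|u|^2+u\cdot y$, we have
\[
\LL_{m,\zeta}|x|^2=2\zeta|x|^2+\int\big[(\delta-2)|u|^p-2|u|^\gamma u\cdot y\big]m(dy)\leq C-c|x|^p,
\]
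with $c,C>0$ depending only on $\gamma$ and $B$. So $M_1(f)$, like $M_1(m)$, is bounded in terms of $\gamma$ and $B$. Integrating \eqref{eq:povzner} against $f\otimes m$ and using stationarity,
\[
\tfrac12M_r(f)\leq\tfrac18M_r(m)+C\big[M_k(f)+M_{r-1}(f)+M_{r-1}(m)\big].
\]
By Young's inequality, the last term is at most $\frac18M_r(f)+\frac1{16}M_r(m)+C'$, which gives \eqref{eq:moments}. If $f=m$, that term is at most $\frac18M_r(f)+C'M_2(f)$, because $k$ and $r-1$ lie in $[2,r)$. This gives the last claim. \qed

\subsection{Proof of Lemma \ref{lem:density}}
Write $Q(G,G)=Q^+-\nu G$, where $\nu=|\cdot|^\gamma*G$ and $Q^+$ is the gain term. Since $G$ is not a Dirac mass, $\nu_0=\min\nu$ is positive. Let $0\leq\phi\in C_c^1$ and $\phi_t(v)=\phi(\exp(\lambda t)v)$. By \eqref{eq:HCS},
\[
\frac{d}{dt}\int\phi_t\,dG=\int\nu\phi_t\,dG-\int\phi_t\,dQ^+\geq\nu_0\int\phi_t\,dG-\int\phi_t\,dQ^+.
\]
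Multiplying by $\exp(-\nu_0t)$ and integrating, we obtain
\[
\int\phi\,dG\leq\int_0^\infty\exp(-\nu_0t)\int\phi(\exp(\lambda t)v)\,Q^+(dv)\,dt.
\]
By \eqref{eq:rule}, $Q^+$ is a mixture of measures, each absolutely continuous with respect to the surface measure of a $(d-1)$-dimensional sphere of positive radius. At almost every point $v$ of such a sphere, the ray through $v$ is not tangent to it. Hence the map $(t,v)\mapsto\exp(\lambda t)v$ has nonzero Jacobian almost everywhere. The measure on the right side is therefore absolutely continuous, and so is $G$. \qed

\end{document}
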